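# A double elliptic deformation of the commuting transfer matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa obtained Ruijsenaars' operators as the transfer matrices of a one-site chain for Belavin's $n$-state R-matrix. We deform the transfer matrices of the chain with any number $N$ of sites by a second elliptic nome $w$. We compute the deformed operators and prove that they form a commuting family with the maximal number $nN-1$ of independent members. The case $N=1$ is the double elliptic system of Koroteev and Shakirov, whose commutativity was recently proved formally in $w$. For real $\hbar$ we also prove commutativity for numerical $w$, as an identity of bounded operators. The method further gives commuting double elliptic operators of types $D$ and $E_6$.

## 1 Introduction

In [H], Hasegawa computed the traces of the antisymmetric fusions of a factorized L-operator and found Ruijsenaars' commuting difference operators [R]. This theorem has since been extended in two separate directions.

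The first increases the number of sites. The transfer matrices still commute, by the $RLL=LLR$ relation. They occur in gauge theory [MY], and Arutyunov and Hardi [AH] identified such a chain with the elliptic spin Ruijsenaars–Schneider model.

The second keeps one site and makes the dependence on the momenta elliptic, with a nome $w$. Koroteev and Shakirov [KS] proposed these Hamiltonians and conjectured that they commute. Grekov and Zotov [GZ] expressed them by a determinant extending Hasegawa's generating function. Koroteev [K, Theorem 1.17] has now proved the conjecture formally in $w$, and a second proof is reported in [GR, §1.1].

Can the two extensions be made at once? A quiver version of the double elliptic system is asked for in [KS, §1]. We construct one for the cyclic chain of any rank $n$ and length $N$, and prove that it is commutative and complete (Theorem 2, the main result). As far as I know, commutativity is new for $N\ge2$ and $w\neq0$, and the convergent version (Theorem 4) is new even for $N=1$. An earlier "spin-DELL" proposal is mentioned in [AH]; I have not compared it with the operators below.

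The proof uses no R-matrix. We expand a commutator in $\hbar$ and study its first nonzero coefficient. An intersection number on a power of an abelian surface forces this coefficient to be a classical conserved quantity, and a normal form then forces it to vanish.

Several ingredients come from elsewhere. The abelian surface is due to Braden and Hollowood [BH]. The classical geometry is that of Lagrangian fibrations on generalized Kummer varieties ([Y], [Gu], and [K] for $N=1$), and I do not claim it as new. Lemma 1 adapts the familiar argument with the Beauville–Bogomolov form (cf. [M]). The first step of Lemma 2 uses functional equations of the kind satisfied by Manin's quantum theta functions [Ma]. Obstructions to quantization are studied order by order in [GS], and the normal form is Birkhoff's. Commuting ratios of determinants also appear in [ER], but for maximal minors of one $m\times(m+1)$ matrix, which is not our situation.

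The paper is arranged as follows. Section 2 recalls the L-operator and defines the deformation. Section 3 proves a commutativity criterion, and Section 4 applies it. Section 5 recovers the known systems and treats types $D$ and $E_6$. Section 6 concerns convergence, and Section 7 lists what is left open. One geometric lemma is proved in the Appendix.

## 2 The factorized L-operator and its deformation

### 2.1 Review of the one-site case

Put $\mathbf e(z)=\exp(2\pi\sqrt{-1}\,z)$, and fix $\tau,\eta,\hbar\in\mathbb C$ with $\operatorname{Im}\tau>0$. For $j\in\mathbb Z/n$ let
$$\theta_j(z)=\sum_{\mu\in\frac n2-j+n\mathbb Z}\mathbf e\Big(\mu\big(z+\tfrac12\big)+\frac{\mu^2\tau}{2n}\Big).$$
For $n=1$ this is the odd Jacobi theta function $\theta$. There is a constant $C_n\ne0$ such that
$$\det[\theta_j(z_k)]_{j,k=1}^n=C_n\,\theta(z_1+\dots+z_n)\prod_{j<k}\theta(z_j-z_k).\tag{1}$$

Let $x\in\mathbb C^n$ have sum zero, and let $T_k$ shift $x$ by $\hbar$ times the projection of the $k$-th unit vector. With $\phi(u)=[\theta_j(u/n+x_k)]_{j,k}$, the L-operator is
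$$L(u)={:}\,\phi(u+n\eta)\operatorname{diag}(T_1,\dots,T_n)\,\phi(u)^{-1}{:}\,.$$
The colons mean that shifts are placed to the right of functions. Our $x,\hbar,n\eta$ are the $-\lambda,-\hbar,c\hbar$ of [H]. The fused operator is
$$L^{(d)}(u)_{JI}=\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,L(u)_{j_1i_{\pi(1)}}L(u+\hbar)_{j_2i_{\pi(2)}}\cdots L(u+(d-1)\hbar)_{j_di_{\pi(d)}}.\tag{2}$$
The main theorem of [H] says that
$$\operatorname{Tr}L^{(d)}(u)=\frac{\theta(u+d\eta)}{\theta(u)}\sum_{|I|=d}\ \prod_{i\in I,\,j\notin I}\frac{\theta(x_i-x_j+\eta)}{\theta(x_i-x_j)}\prod_{i\in I}T_i,\tag{3}$$
and that these operators commute.

### 2.2 The deformed chain

Put $m=nN$ and $\mathcal I=\{(a,i):0\le a<N,\ 1\le i\le n\}$, ordered lexicographically. For $k\in\mathbb C^{\mathcal I}$ let $|k|$ be the sum of the coordinates, and let $\bar k$ be the orthogonal projection to $\mathfrak h=\{x:|x|=0\}$. Put $T^kf(x)=f(x+\hbar\bar k)$, and write $T_{ai}$ when $k$ is a unit vector. Let $\mathcal D$ be the ring of finite sums $\sum f_k(x)T^k$, with $k\in\mathbb Z^{\mathcal I}$ and $f_k$ meromorphic on $\mathfrak h$.

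Define an $m\times m$ matrix by
$$\Phi(u,t)_{(b,j),(a,i)}=\sum_{k\in b-a+N\mathbb Z}(-t)^k\,w^{k(k-1)/2}\,\theta_j\Big(\frac un+x_{ai}+k\eta\Big)T_{ai}^{\,k},\tag{4}$$
and operators $O_d(u)\in\mathcal D[[w]]$ by
$${:}\det\Phi(u,t){:}=C_n^N\sum_{d\in\mathbb Z}(-t^N)^d\,O_d(u).\tag{5}$$
We shall see in Section 4 that only powers of $t^N$ occur. The *symbol* of a normally ordered operator is obtained by replacing $T^k$ with $\mathbf e(k\cdot y)$. It is a function of $z=(x,y)\in\mathfrak h^2$. The symbol of $O_d(u)$ does not depend on $\hbar$.

## 3 Alternating theta functions

### 3.1 Overview

In this section $\mathfrak h$ is the complex span of an irreducible simply laced root system of rank $g\ge2$. Roots have square length 2, and $Q\subset P$ are the root and weight lattices. **We assume that the Coxeter number is $m=nN$.** There are then $gm/2$ positive roots. The chain corresponds to $A_{m-1}$.

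Write $w=\mathbf e(\sigma)$, and let $\mathbb H$ be the set of matrices
$$\Omega=\begin{pmatrix}\tau/n&\eta\\ \eta&\sigma\end{pmatrix},\qquad \operatorname{Im}\Omega>0 .$$
Let $A=\mathbb C^2/\Pi$, where $\Pi$ is generated by $(1,0)$, $(0,1)$, $(\tau,n\eta)$ and $(N\eta,N\sigma)$. Under these four periods the functions
$$\Theta_{b,j}(x,y)=\sum_{k\in b+N\mathbb Z}\mathbf e\big(k^2\sigma/2+ky\big)\,\theta_j(x+k\eta)\qquad(b\in\mathbb Z/N,\ j\in\mathbb Z/n)$$
are multiplied by $(-1)^n$, $1$, $(-1)^n\mathbf e(-nx-n\tau/2)$ and $\mathbf e(-Ny-N^2\sigma/2)$. They form a basis of sections of an ample line bundle $\mathcal L$ on $A$, of type $(\gcd(n,N),\operatorname{lcm}(n,N))$. Thus $\mathcal L^2=2m$. The surface $A$ is isogenous to $\mathbb C^2/(\mathbb Z^2+\Omega\mathbb Z^2)$, so it has Picard number one for a dense set of $\Omega$. See [BL] for these standard facts.

An *alternating theta function* is an entire function $F$ on $\mathfrak h^2$ which changes sign under each reflection $s_\alpha$, acting on $x$ and $y$ together, and which satisfies, for $\rho\in Q$,
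$$\begin{aligned}F(x+\rho,y)&=F(x,y+\rho)=F(x,y),\\ F(x+\tau\rho,\,y+n\eta\rho)&=\mathbf e(-n\rho\cdot x-n\tau\,\rho\cdot\rho/2)\,F(x,y),\\ F(x+N\eta\rho,\,y+N\sigma\rho)&=\mathbf e(-N\rho\cdot y-N^2\sigma\,\rho\cdot\rho/2)\,F(x,y).\end{aligned}\tag{6}$$
These multipliers define a line bundle $\mathcal M$ on $B=\mathfrak h^2/(Q\otimes\Pi)\cong A^g$.

For $v\in\mathfrak h_{\mathbb R}$ put $\mathrm{pr}_v(x,y)=(v\cdot x,v\cdot y)$. A root $\alpha$ gives a homomorphism $\mathrm{pr}_\alpha:B\to A$, with kernel $Z_\alpha$ of codimension two. Since $g\ge2$, we have $\alpha\cdot Q=\mathbb Z$. So $Z_\alpha$ is connected, and it is the image of the fixed space of $s_\alpha$. Let $\mathcal R_j$ be the space of sections of $\mathcal M^j$ vanishing to order at least $j$ along every $Z_\alpha$. Alternating theta functions lie in $\mathcal R_1$.

Throughout this section $\hbar$ is a formal variable. In orthonormal coordinates define
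$$F\star G=\sum_{\gamma\in\mathbb N^g}\frac1{\gamma!}\Big(\frac{\hbar}{2\pi\sqrt{-1}}\Big)^{|\gamma|}\partial_y^\gamma F\;\partial_x^\gamma G .$$
This is an associative product on power series in $\hbar$ with meromorphic coefficients. Translations are automorphisms of it, and
$$f(x)\star F=fF,\qquad F\star f(y)=Ff,\qquad \mathbf e(k\cdot y)\star F=\mathbf e(k\cdot y)\,F(x+\hbar k,y)\quad(k\in\mathfrak h).\tag{7}$$
We have $[F,G]_\star=\hbar\{F,G\}+O(\hbar^2)$, where $\{\,,\}$ is a constant multiple of the Poisson bracket of $\omega=\sum dx_i\wedge dy_i$. We write $F^{-1}$ for the $\star$-inverse and $G/F$ for the ordinary quotient.

In 3.2 and 3.3, $V$ is a space of alternating theta functions whose divisors have no common component, and $o$ is a nonzero element of $V$.

### 3.2 The Poisson bracket

**Lemma 1.** *The function $o$ vanishes to order exactly one along each $Z_\alpha$. For $F,G\in\mathcal R_j$ we have $\{F/o^j,G/o^j\}=0$.*

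**Proof.** For $\gamma\in H^4(B)$ put $\langle\gamma\rangle=\int_B\gamma\wedge\omega^{g-1}\wedge\bar\omega^{g-1}$. For an irreducible subvariety $Y$ of codimension two,
$$\langle Y\rangle=\int_Y\omega^{g-1}\wedge\bar\omega^{g-1}\ge0 .$$
The inequality is strict if $\omega|_Y$ is nondegenerate at some smooth point.

Let $\beta$ be the constant $(1,1)$-form representing $c_1(\mathcal L)$. We have
$$d(v\cdot x)\wedge d(v'\cdot y)\wedge\omega^{g-1}=g^{-1}(v\cdot v')\,\omega^g,$$
and the analogous products with two $dx$'s or two $dy$'s vanish. Apply this to the holomorphic and to the antiholomorphic differentials. The result is
$$\langle\mathrm{pr}_v^*\beta\wedge\mathrm{pr}_{v'}^*\beta\rangle=\kappa\,(v\cdot v')^2,$$
with $\kappa>0$ independent of $v$ and $v'$.

By (6), the Riemann form of $\mathcal M$ is the tensor product of the inner product with the Riemann form of $\mathcal L$. Hence $c_1(\mathcal M)=\sum_v\mathrm{pr}_v^*\beta$, summed over an orthonormal basis, and $\langle\mathcal M^2\rangle=g\kappa$. A point of $A$ has class $\beta^2/2m$, so $\langle Z_\alpha\rangle=2\kappa/m$. Since there are $gm/2$ positive roots,
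$$\langle\mathcal M^2\rangle=\sum_{\alpha>0}\langle Z_\alpha\rangle.\tag{8}$$

Call $(F,G)\in\mathcal R_j^2$ *proper* if its common zero set has codimension two. The intersection cycle of a proper pair is effective, of class $j^2\mathcal M^2$. The coefficient of $Z_\alpha$ in it is at least the product of the two orders of vanishing [F, Corollary 12.4], hence at least $j^2$. By (8), both orders equal $j$, and every other component $Y$ has $\langle Y\rangle=0$.

By the assumption on $V$, some pair $(o,o')$ with $o'\in V$ is proper. This proves the first assertion. Since $(o^j,o'^j)$ is proper, the proper pairs form a nonempty Zariski open subset of $\mathcal R_j^2$.

Suppose that $\{F/o^j,G/o^j\}\neq0$ at a point $z$ with $o(z)\ne0$. After subtracting multiples of $o^j$, we may assume $F(z)=G(z)=0$. By the implicit function theorem, a nearby proper pair has a common zero near $z$, where its bracket is still nonzero. The component $Y$ through that zero is smooth and symplectic there. It is not a $Z_\alpha$, because $o$ vanishes on every $Z_\alpha$. So $\langle Y\rangle>0$, a contradiction. ∎

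### 3.3 Leading coefficients

**Lemma 2.** *Let $X=\hbar^rC+O(\hbar^{r+1})$ be a $\star$-polynomial in the elements $o^{-1}\star F$, $F\in V$. Then $C=G/o^j$ for some $j\ge1$ and $G\in\mathcal R_j$. In particular, $\{C,F/o\}=0$ for all $F\in V$.*

**Proof.** Every coefficient of $X$ is an entire function divided by a power of $o$. Write $C=G/o^j$.

*Periodicity.* Let $\gamma$ be one of the periods in (6). Put $\gamma'=(-N\rho,0)$ if it comes from the last line, and $\gamma'=0$ otherwise. By (6) and (7),
$$F(z+\gamma+\hbar\gamma')=U_\gamma\star F\qquad(F\in V),$$
where $U_\gamma$ is the multiplier. It is invertible and independent of $F$. So translation by $\gamma+\hbar\gamma'$ fixes every $o^{-1}\star F$, and hence fixes $X$. Therefore $C(z+\gamma)=C(z)$, and $G$ is a section of $\mathcal M^j$.

*Vanishing.* Fix a root $\alpha$. Let $E_\pm\subset\mathfrak h^2$ be the $(\pm1)$-eigenspaces of $s_\alpha$. They are symplectically orthogonal, and $\dim E_-=2$. By Lemma 1, the pairs $(z_0,v)\in E_+\times E_-$ with $\partial_vo(z_0)\neq0$ are dense. Take such a pair. Choose affine Darboux coordinates $(x',y')$ centred at $z_0$, so that $v=\partial/\partial x'_1$ and $s_\alpha$ changes the signs of $x_1',y_1'$ only.

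Let $\star'$ be the product given by the same formula in the new coordinates. Both products are exponentials of constant $s_\alpha$-invariant bidifferential operators, and these operators have the same antisymmetric part. Their difference defines a second order operator $\Box$. The map $J=\exp(\hbar\Box/2)$ commutes with $s_\alpha$, and Leibniz' rule gives $J(F\star F')=JF\star'JF'$.

Let $\mathcal G=\mathcal G^+\oplus\mathcal G^-$ be the ring of holomorphic germs at $x'=0$, split by parity in $x_1'$. The function $o(x',0)$ is $x_1'$ times an even unit. The restriction of $F\star'F'$ to $y'=0$ depends on $F'$ only through its restriction. Hence
$$\varrho(F)f=(JF\star'f)\big|_{y'=0}$$
is a representation on $\mathcal G[1/x_1'][[\hbar]]$ of the algebra of series whose coefficients are entire functions divided by powers of $o$.

For $F\in V$, the operator $\varrho(F)$ maps $\mathcal G^+[[\hbar]]$ into $\mathcal G^-[[\hbar]]$. For $F=o$ this map is bijective, because it is bijective modulo $\hbar$. So each $\varrho(o^{-1}\star F)$ preserves $\mathcal G^+[[\hbar]]$, and so does $\varrho(X)$. Now
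$$\varrho(X)1=\hbar^rC(x',0)+O(\hbar^{r+1}).$$
Thus $C(x',0)$ is holomorphic at $0$, and $G(z_0+tv)=O(t^j)$. By density this holds for all $(z_0,v)$. Hence $G\in\mathcal R_j$.

The last assertion is Lemma 1 applied to $G$ and $Fo^{j-1}$. ∎

### 3.4 A commutativity criterion

Put $\Lambda=P\times P$, and let $\mathbb C[\Lambda]$ be the span of the functions $\mathbf e(\nu\cdot z)$, $\nu\in\Lambda$. The bracket of two such functions is their product times $2\pi\sqrt{-1}\,[\nu,\nu']$, where $[(l,k),(l',k')]=k\cdot l'-l\cdot k'$.

**Theorem 1.** *Let $F_0,\dots,F_q$ be holomorphic functions of $(z,\Omega)\in\mathfrak h^2\times\mathbb H$, with $F_0(\cdot,\Omega)\not\equiv0$ for every $\Omega$. Assume the following.*

*(A) For a dense set of $\Omega$ there are $z_*\in\mathfrak h^2$ and $k_*\in\mathfrak h$ such that $F_i(z)=F_i^\circ(z+z_*)\,\mathbf e(k_*\cdot y)$, where the $F_i^\circ$ are alternating theta functions whose divisors have no common component.*

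*(B) There are $\mu_*\in P$, $z_1\in\mathfrak h^2$, a positive diagonal matrix $\Omega_1$ and numbers $\kappa_i$ such that, for every $\Omega$,*
$$\tilde F_i=\mathbf e(-\kappa_i\varsigma-\mu_*\cdot x)\,F_i(z+\varsigma z_1,\ \Omega+\varsigma\Omega_1)$$
*is a convergent power series in $\epsilon=\mathbf e(\varsigma)$ with coefficients in $\mathbb C[\Lambda]$. At $\epsilon=0$, the function $\tilde F_0$ is a nonzero constant, and the exponents occurring in $\tilde F_1,\dots,\tilde F_q$ span a Lagrangian subspace $\mathfrak l$.*

*Then the elements $F_0^{-1}\star F_i$ commute for every $\Omega\in\mathbb H$.*

**Proof.** We use induction on $r$. Suppose that, for all $i,j$ and $\Omega$,
$$[F_0^{-1}\star F_i,\ F_0^{-1}\star F_j]_\star=\hbar^rC_{ij}+O(\hbar^{r+1}).$$
We must show that $C_{ij}=0$.

Let $\Omega$ be as in (A). By (7), $F_0^{-1}\star F_i$ is obtained from $(F_0^\circ)^{-1}\star F_i^\circ$ by a translation and a conjugation by $\mathbf e(k_*\cdot y)$. Conjugation does not change leading coefficients. So Lemma 2 gives
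$$\{C_{ij},F_p/F_0\}=0\qquad\text{for all }i,j,p.\tag{9}$$
By continuity, (9) holds for every $\Omega$.

Now fix $\Omega$, and put $H_i=\tilde F_0^{-1}\star\tilde F_i\in\mathbb C[\Lambda][[\epsilon,\hbar]]$. The factor $\mathbf e(-\mu_*\cdot x)$ cancels in this ratio by (7). The induction hypothesis and (9) therefore hold for the $H_i$. Let $\tilde C_{ij}$ be the coefficient of $\hbar^r$ in $[H_i,H_j]_\star$.

Let $\mathbb K$ be the fraction field of $\mathbb C[\Lambda\cap\mathfrak l]$. Write
$$\mathcal P=\mathbb K\cdot\mathbb C[\Lambda]=\mathbb K\oplus\mathcal P',$$
where $\mathcal P'$ is the direct sum of the spaces $\mathbb K\,\mathbf e(\nu\cdot z)$ over the nonzero classes $\nu\in\Lambda/(\Lambda\cap\mathfrak l)$. The product $\star$ on $\mathcal P[[\epsilon,\hbar]]$ respects this grading. The subalgebra $\mathbb K[[\epsilon,\hbar]]$ is commutative, since $\mathfrak l$ is isotropic.

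Take $H=\sum c_iH_i$ with generic constants $c_i$. The exponents of $f=H|_{\epsilon=0}=\sum f_{\nu'}\mathbf e(\nu'\cdot z)$ then span $\mathfrak l$. On $\mathbb K\,\mathbf e(\nu\cdot z)$, the map $\{\cdot,f\}$ is multiplication by
$$2\pi\sqrt{-1}\sum_{\nu'}[\nu,\nu']\,f_{\nu'}\,\mathbf e(\nu'\cdot z)\in\mathbb K .$$
This element is nonzero for $\nu\notin\mathfrak l$, because $\mathfrak l$ is Lagrangian. So $\{\cdot,f\}$ is bijective on $\mathcal P'$, and $\hbar^{-1}[\cdot,f]_\star$ is bijective on $\mathcal P'[[\hbar]]$.

For $G\in\mathcal P'[[\hbar]]$, the automorphism $\exp(\epsilon^p\hbar^{-1}[G,\cdot]_\star)$ changes $H$ by $\epsilon^p\hbar^{-1}[G,f]_\star+O(\epsilon^{p+1})$. We can thus remove the $\mathcal P'$-part of $H$ in the orders $p=1,2,\dots$ successively. This gives a $\mathbb C[[\epsilon,\hbar]]$-algebra automorphism $\Psi$ with $\Psi H\in\mathbb K[[\epsilon,\hbar]]$. Its reduction $\Psi_0$ modulo $\hbar$ is a Poisson automorphism of $\mathcal P[[\epsilon]]$.

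Put $C=\sum_ic_i\tilde C_{ij}$. The commutator $[\Psi H,\Psi H_j]_\star$ has zero $\mathbb K$-component, so $\Psi_0C\in\mathcal P'[[\epsilon]]$. By (9), $\Psi_0C$ Poisson commutes with $\Psi H|_{\hbar=0}=f+O(\epsilon)$. Its lowest coefficient in $\epsilon$ is therefore killed by $\{\cdot,f\}$, which is injective on $\mathcal P'$. Hence $C=0$.

As the $c_i$ were generic, $\tilde C_{ij}=0$. Analytic continuation in the half-plane $\operatorname{Im}\varsigma\ge0$ to $\varsigma=0$ gives $C_{ij}=0$. ∎

## 4 The commuting family

We return to the notation of 2.2. For $k\in\mathbb Z^{\mathcal I}$ and $b\in\mathbb Z/N$ put
$$I_b(k)=\{(a,i):a+k_{ai}\equiv b\bmod N\}.$$
Call $k$ *admissible* if each $I_b(k)$ has $n$ elements. In that case let $\operatorname{sgn}(k)$ be the sign of the permutation that lists $I_0(k),\dots,I_{N-1}(k)$, each in increasing order. For $I\subset\mathcal I$ put
$$\Delta_I(u;x)=\theta\Big(u+\sum_{p\in I}x_p\Big)\prod_{p,q\in I,\ p<q}\theta(x_p-x_q).$$

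**Theorem 2 (Main Theorem).** *Let $n,N\ge1$, $\operatorname{Im}\tau>0$ and $\eta,\hbar\in\mathbb C$.*

*(i) We have*
$$O_d(u)=(-1)^{(N-1)d}\sum_{\substack{k\ \mathrm{admissible}\\ |k|=Nd}}\operatorname{sgn}(k)\;w^{\sum_pk_p(k_p-1)/2}\prod_{b=0}^{N-1}\Delta_{I_b(k)}(u;x+\eta k)\;T^k.\tag{10}$$

*(ii) For $u'\notin\mathbb Z+\tau\mathbb Z$, the operator $O_0(u')$ is invertible in $\mathcal D[[w]]$. All the operators*
$$O_0(u')^{-1}O_d(u)\qquad(d\in\mathbb Z,\ u\in\mathbb C,\ u'\notin\mathbb Z+\tau\mathbb Z)$$
*commute with one another.*

*(iii) The symbols of the $O_d(u)$ converge for $\Omega\in\mathbb H$. For generic $\Omega$, their ratios contain $nN-1=\dim\mathfrak h$ functionally independent functions.*

**Remark.** One may read $k_{ai}$ as the number of sites by which the particle $(a,i)$ advances around the chain. Admissibility says that each site again holds $n$ particles afterwards.

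**Proof of Theorem 2.** *Step 1: the formula.* Expand (5) linearly in the columns. The coefficient of $(-t)^{|k|}w^{\sum k_p(k_p-1)/2}T^k$ is a determinant whose column $p$ is supported in the block of rows $b$ with $p\in I_b(k)$. It vanishes unless $k$ is admissible, and admissibility implies $|k|\equiv0\bmod N$. For admissible $k$ it is $\operatorname{sgn}(k)$ times a product of $N$ determinants (1). This proves (i).

At $w=0$, only $k=0$ contributes to $O_0(u')$. This term is a nonzero function, so $O_0(u')$ is invertible.

*Step 2: Fourier modes.* Put $\mu^0_{ai}=n/2-i$. Consider the pairs $l,k\in\mathbb Z^{\mathcal I}$ for which
$$(a,i)\mapsto(a+k_{ai},\ i-l_{ai})$$
is a permutation of $\mathbb Z/N\times\mathbb Z/n$, and let $\operatorname{sgn}(l,k)$ be its sign. With $\mu=\mu^0+l$, define
$$F_{ds}=\sum_{|k|=Nd,\ |l|=ns}\operatorname{sgn}(l,k)\;\mathbf e\Big(\frac{\tau}{2n}\mu\cdot\mu+\eta\,\mu\cdot k+\frac\sigma2k\cdot k+\mu\cdot x+k\cdot y\Big).\tag{11}$$
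The series converges absolutely and locally uniformly on $\mathfrak h^2\times\mathbb H$. Its terms have distinct exponents $(\bar\mu,\bar k)\in\Lambda$, so it is nonzero for every $\Omega$.

Insert the series for $\theta_j$ in (4). Up to nonzero constants, the $F_{ds}$ are the coefficients of $t^{Nd}\,\mathbf e((s-N/2)u)$ in the symbol of $\det\Phi$. Adding $(1,\dots,1)$ to $k$ or to $l$ shows that $F_{d+n,s}$ and $F_{d,s+N}$ are constant multiples of $F_{ds}$. So the symbols of the determinants (5), and likewise those of the $O_d(u)$, span the space
$$V=\operatorname{span}\{F_{ds}:0\le d<n,\ 0\le s<N\}.$$
We check the hypotheses of Theorem 1 for these $m$ functions, with $F_0=F_{00}$. If $m\le2$ there is at most one nontrivial ratio, so the conclusion of Theorem 1 holds trivially and Step 3 is not needed.

*Step 3: hypothesis (A).* Write $-t=\mathbf e(v)$, and replace $k$ by $k-a$ in (4). The symbol of the entry becomes
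$$\mathbf e\big(\tfrac12\sigma a(a+1)-a(y_{ai}+v)\big)\;\Theta_{b,j}\big(x_{ai}+\tfrac un-a\eta,\ \ y_{ai}+v-(a+\tfrac12)\sigma\big).$$
Let $\mathbf a$ be the vector with entries $\mathbf a_{ai}=a$, and put $z_*=-(\eta\bar{\mathbf a},\sigma\bar{\mathbf a})$. Then $V$ is spanned by the functions $D_\xi(z+z_*)\,\mathbf e(-\bar{\mathbf a}\cdot y)$, where
$$D_\xi(z)=\det\big[\Theta_{b,j}(z_p+\xi)\big]_{(b,j),\,p},\qquad z_p=(x_p,y_p),\quad\xi\in\mathbb C^2 .$$
The function $D_\xi$ is alternating. It satisfies (6), because $\xi$ and the signs $(-1)^n$ drop out of the multipliers when $|\rho|=0$. So (A) follows from Lemma 3 below.

*Step 4: hypothesis (B).* For $0\le d\le n$, let $k^d$ be the indicator vector of $\{(a,i):i\le d\}$. Put
$$I^d_b=I_b(k^d)=\{(b-1,i):i\le d\}\cup\{(b,i):i>d\}.$$
Let $\gamma_{ai}=1-i/(n+1)$. Choose a small $\delta\in\mathbb Q^{\mathcal I}$ whose sums over $I^d_0,\dots,I^d_{N-1}$ are distinct for each $d$. Choose positive integers $M_2\gg M_1$ such that $M_1\delta$ and $M_2\gamma$ are integral. Take
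$$\Omega_1=\operatorname{diag}(2M_1,2M_2),\qquad z_1=-\big(2M_1(\bar\mu^0+\bar\delta),\ 2M_2\bar\gamma\big),\qquad\mu_*=\bar\mu^0 .$$
Up to a factor depending only on $(d,s)$, the substitution in (B) multiplies the term $(l,k)$ of (11) by $\epsilon$ to the power
$$M_1\|l-\delta\|^2+M_2\|k-\gamma\|^2.\tag{12}$$
These powers differ by integers, and each occurs finitely often. We claim that the minimum is attained only once.

Raising $k_p$ from $j$ to $j+1$ increases $\|k-\gamma\|^2$ by $2j+1-2\gamma_p$. Since $0<\gamma_p<1$, the vector $k^d$ is the unique minimizer subject to $|k|=Nd$. As $M_2\gg M_1$, the minimum of (12) has $k=k^d$.

For this $k$, the sum of $l$ over each $I_b^d$ is divisible by $n$. Also $\|l\|^2\ge|l|=ns$, with equality only if all entries of $l$ are $0$ or $1$. So equality holds exactly when $l$ is the indicator of a union of $s$ of the sets $I_b^d$, and all such $l$ occur in (11). Since $\delta$ is small, the unique minimizer $l^{ds}$ uses the $s$ sets with the largest sums of $\delta$. This proves the claim.

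With suitable $\kappa_{ds}$ we therefore have
$$\tilde F_{ds}=c_{ds}\,\mathbf e(l^{ds}\cdot x+k^d\cdot y)+O(\epsilon),\qquad c_{ds}\ne0,\quad l^{d0}=0,\quad k^0=0.\tag{13}$$
Let $U\subset\mathfrak h$ be the space of vectors whose entries do not depend on $a$. The exponents in (13) with $s=0$ span $0\oplus U$. Differences in $s$, together with $\overline{(1,\dots,1)}=0$, give the projected indicators of all the sets $I^d_b$ with $d<n$, in the first component. These lie in $U^\perp$.

The case $d=n$ is also covered, since $I^n_b=I^0_{b-1}$. The indicators of $I^d_b$ and $I^{d-1}_b$ differ by the difference of the unit vectors at $(b-1,d)$ and $(b,d)$. For $1\le d\le n$ these differences span $U^\perp$. So the exponents span $U^\perp\oplus U$, which is Lagrangian. This proves (B).

In particular, the $m-1$ exponents with $(d,s)\ne(0,0)$ are linearly independent. So the ratios $\tilde F_{ds}/\tilde F_{00}$ are functionally independent for small $\epsilon$, and (iii) follows by analyticity in $\Omega$.

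*Step 5: return to difference operators.* By Theorem 1, the elements $F_{00}^{-1}\star F$ with $F\in V$ commute. Hence so do all the elements
$$F'^{-1}\star F=(F_{00}^{-1}\star F')^{-1}\star(F_{00}^{-1}\star F),\qquad F,F'\in V,\ F'\ne0 .$$
Fix $\tau$ and $\eta$. Then $\Omega\in\mathbb H$ for all small $w\neq0$, and the symbols of the $O_d(u)$ are holomorphic at $w=0$. We may therefore expand these relations in $w$.

Now compute the commutator of two operators of (ii) in $\mathcal D[[w]]$, regarding $\hbar$ as a complex variable. Each coefficient is a polynomial in translates, by vectors $\hbar\bar k$, of entire functions and of the reciprocals of the functions $O_0(u')|_{w=0}$. It is meromorphic in $(x,\hbar)$, and its denominator does not vanish identically for any value of $\hbar$. By (7), its Taylor series in $\hbar$ is the corresponding coefficient of the $\star$-commutator, which is zero. So it vanishes for every $\hbar$. ∎

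The following lemma, used in Step 3, is proved in the Appendix.

**Lemma 3.** *If $m\ge3$ and $A$ has Picard number one, the divisors of the functions $D_\xi$ on $\mathfrak h^2$ have no common component.*

## 5 Relations to other systems

### 5.1 The transfer matrices

Put $v_a=\sum_ix_{ai}$. Let $L_a^{(d)}$ be the fused operator (2), acting on the variables $x_{ai}-v_a/n$ and fixing all the $v_b$.

**Proposition 1.** *At $w=0$ and for $0\le d\le n$,*
$$O_0(u)^{-1}O_d(u)=\operatorname{Tr}\big[L^{(d)}_{N-1}(u+v_{N-1})\cdots L^{(d)}_0(u+v_0)\big].$$

**Proof.** We first show that $L^{(d)}={:}\wedge^dL{:}$. Put $z_k=u/n+x_k$, and let $\psi_k$ be the $k$-th row of $\phi(u)^{-1}$. Consider the term of (2) with successive shifts $T_{k_1},\dots,T_{k_d}$. In its $r$-th factor, $z_k$ is replaced by $z_k+\hbar\,\#\{s<r:k_s=k\}$.

Let $\beta_r$ be the row of the inverse matrix occurring in that factor. It kills the columns $k\notin\{k_1,\dots,k_r\}$ of $\phi(u)$. If $k_r$ has not occurred before, it takes the value 1 on the column $k_r$. By triangularity,
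$$\beta_1\wedge\dots\wedge\beta_d=\psi_{k_1}\wedge\dots\wedge\psi_{k_d},$$
and both sides vanish if an index is repeated. Summing over the orderings of $\{k_1,\dots,k_d\}$ gives the Cauchy–Binet expansion of ${:}\wedge^dL{:}$.

At $w=0$ only $k=0,1$ survive in (4), so $\Phi$ is cyclic block bidiagonal. Let $\phi_a=[\theta_j(u/n+x_{ai})]_{j,i}$. On symbols,
$$\det\Phi=\prod_a\det\phi_a\cdot\det\big(1-t^NL_{N-1}(u+v_{N-1})\cdots L_0(u+v_0)\big).$$
Each shift in the coefficient of $t^{Nd}$ moves $d$ particles at every site, so it fixes the $v_a$. Comparing coefficients proves the formula. ∎

For $N=1$, Proposition 1 and Theorem 2 give back (3) and the commutativity in [H]. For $N\geq2$, the inhomogeneities $v_a$ are conserved at $w=0$. The terms of order $w$ exchange particles between neighbouring sites, and they make the $v_a$ dynamical.

### 5.2 The Koroteev–Shakirov operators

For $N=1$, formula (10) reads
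$$O_d(u)=\theta(u+d\eta)\sum_{|k|=d}w^{\sum k_i(k_i-1)/2}\prod_{i<j}\theta\big(x_i-x_j+\eta(k_i-k_j)\big)\,T^k .$$
Up to a scalar this is the $d$-th mode of the current in [KS]. Theorem 2(ii) then reduces to Koroteev's theorem. The surfaces attached to $N=1$ carry a primitive polarization. For $\gcd(n,N)>1$ our polarization is not primitive, so those polarized surfaces occur in no one-site system.

### 5.3 Root systems of types $D$ and $E_6$

Take the root system $D_g$ or $E_6$, with Weyl group $W$ and Coxeter number $m$. Let $\varpi$ be zero or a minuscule weight, and put
$$O_\varpi=\sum_{k\in\varpi+Q}w^{(k\cdot k-\varpi\cdot\varpi)/2}\prod_{\alpha>0}\theta\big(\alpha\cdot(x+\eta k)\big)\,T^k,\qquad T^kf(x)=f(x+\hbar k).$$
The shortest vectors of $\varpi+Q$ form the orbit $W\varpi$. So at $w=0$,
$$O_0^{-1}O_\varpi=\sum_{k\in W\varpi}\ \prod_{\alpha\cdot k=1}\frac{\theta(\alpha\cdot x+\eta)}{\theta(\alpha\cdot x)}\,T^k .$$
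These are the elliptic Macdonald operators for minuscule weights ([C], [KH]).

**Theorem 3.** *The operators $O_0^{-1}O_\varpi$ commute as power series in $w$.*

**Proof.** We apply Theorem 1 to the symbols, with $(n,N)=(m,1)$. They are alternating. The first line of (6) is immediate. The second follows from $\sum_{\alpha>0}(\alpha\cdot x)^2=m\,x\cdot x$, and the third from the substitution $k\mapsto k+\rho$.

For (A), let $A$ have Picard number one. Since $\mathcal L$ is primitive, it generates the Néron–Severi group. The greatest common divisor $E$ of the symbols is $W$-invariant. By Schur's lemma, its Hermitian form is the tensor product of the standard form on $\mathfrak h$ with a Hermitian form on $\mathbb C^2$. Some two roots have product 1, so the imaginary part of the latter form is integral on $\Pi$. Thus $[E]=j\,c_1(\mathcal M)$ with $j\in\mathbb Z$.

Both $E$ and the residual divisors are effective, so $j$ is $0$ or $1$. If $j=1$, the symbols would be proportional, whereas their Fourier supports in $y$ are disjoint. Hence $E=0$.

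For (B), let $\rho_0$ be the half sum of the positive roots. Take $\Omega_1=1$, $z_1=(\rho_0,0)$ and $\mu_*=-\rho_0$. Since $0<\alpha\cdot\rho_0<m$ for $\alpha>0$, the triple product formula for $\theta$ gives
$$\tilde O_\varpi=\mathrm{const}\cdot\sum_{k\in W\varpi}\mathbf e\big(k\cdot(y-\eta\rho_0)\big)+O(\epsilon).$$
The exponents span the Lagrangian subspace $0\oplus\mathfrak h$. So Theorem 1 applies, and Step 5 of Section 4 finishes the proof. ∎

## 6 Commutativity as bounded operators

We return to the chain, and let $\hbar$ be real. Let $\mathcal W_\hbar$ be the Banach algebra of series
$$\sum_{(l,k)\in\Lambda}c_{l,k}\,\mathbf e(l\cdot x)\,T^k$$
with absolutely summable coefficients. Multiplication is given by $T^k\,\mathbf e(l\cdot x)=\mathbf e(\hbar\,k\cdot l)\,\mathbf e(l\cdot x)\,T^k$. This algebra acts by bounded operators on $L^2(\mathfrak h_{\mathbb R}/Q)$.

Let $V$ be the span of the symbols of the $O_d(u)$, as in Section 4. For $F\in V$ and $\zeta\in\mathfrak h^2$, let $F^\zeta$ be the series with symbol $F(z+\zeta)$. By (11), it lies in $\mathcal W_\hbar$.

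**Theorem 4.** *Let $\hbar\in\mathbb R$, $\Omega\in\mathbb H$ and $\zeta\in\mathfrak h^2$. Suppose that $F\in V$ and that $F^\zeta$ is invertible in $\mathcal W_\hbar$. Then the elements $(F^\zeta)^{-1}G^\zeta$, $G\in V$, commute.*

**Remark.** The theorem does not require $w$ to be small. By (13) and the Neumann series, $F_{00}^\zeta$ is invertible for all real $\hbar$ when $(\Omega,\zeta)$ lies in a suitable nonempty open set.

**Proof.** Compute the commutators of the series $\tilde F_{00}^{-1}\tilde F_{ds}$ with a numerical $\hbar$. The coefficient of each $\epsilon^j\,\mathbf e(l\cdot x)T^k$ is a finite linear combination of exponentials in $\hbar$. Its Taylor series vanishes by Section 4. So these power series in $\epsilon$ commute for every $\hbar$.

First let $\hbar$ be rational. Choose a positive integer $M$ with $M\hbar\,P\cdot P\subset\mathbb Z$. For $z\in\mathfrak h^2$ and $\nu=(l,k)$, define an action on functions on the finite set $P/MP$ by
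$$\big(\varrho_z(\mathbf e(l\cdot x)T^k)f\big)(p)=\mathbf e(\nu\cdot z+\hbar\,l\cdot p)\,f(p+k).$$
For real $z$, these extend to representations of $\mathcal W_\hbar$. By uniqueness of Fourier coefficients, they separate its elements.

Fix a complex $z$. The matrices $X_{ds}(\epsilon)=\varrho_z(\tilde F_{ds})$ are power series converging absolutely for $|\epsilon|\le1$. For small $\epsilon$, the matrices $X_{00}^{-1}X_{ds}$ commute. Let $X,X',X''$ be linear combinations of the $X_{ds}$, and let $\operatorname{adj}$ denote the adjugate matrix. Then
$$X'\operatorname{adj}(X)\,X''=X''\operatorname{adj}(X)\,X'$$
when $\epsilon$ is small and the coefficients of $X$ are close to those of $X_{00}$.

This identity is polynomial in the coefficients and analytic in $\epsilon$. It therefore holds for all coefficients at $\epsilon=1$. There $\tilde F_{ds}$ differs from $F_{ds}$ by the common left factor $\mathbf e(-\mu_*\cdot x)$, which cancels in ratios. Since $\varrho_z(G^\zeta)=\varrho_{z+\zeta}(G)$, the theorem follows for rational $\hbar$.

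For general real $\hbar$, identify all the spaces $\mathcal W_{\hbar'}$ with $\ell^1(\Lambda)$. The coefficients of $F^\zeta$ and $G^\zeta$ do not depend on $\hbar'$. Let $S$ be the inverse of $F^\zeta$ in $\mathcal W_\hbar$. By dominated convergence, the products $SF^\zeta$ and $F^\zeta S$ formed in $\mathcal W_{\hbar'}$ tend to 1 as $\hbar'\to\hbar$. So $F^\zeta$ is invertible in $\mathcal W_{\hbar'}$ for $\hbar'$ near $\hbar$, and its inverse tends to $S$. Now let $\hbar'$ tend to $\hbar$ through rational values. ∎

## 7 Discussion

The commutativity rests on equality (8), which holds because $\mathcal L^2/2$ equals the Coxeter number. The method leaves four questions open.

- Our chain has the same coupling $\eta$ at every site, whereas different couplings are allowed at $w=0$ [AH]. I do not know whether those chains deform.
- For nonreal $\hbar$, the result remains formal in $w$.
- Theorem 3 gives three commuting operators for $D_g$ and two for $E_6$. These are not complete families.
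- For $N=1$, Koroteev [K] identifies a formal joint eigenfunction with the stationary affine Laumon elliptic genus. I have not identified the eigenfunctions for $N\ge2$.

## Appendix. Proof of Lemma 3

Since $A$ has Picard number one, every nonzero effective divisor $C$ on $A$ is ample, and $h^0(C)=C^2/2$. Let $\mathcal L_\xi$ be the translate of $\mathcal L$ by $\xi$.

We first show that a very general member of $|\mathcal L_\xi|\cong\mathbb P^{m-1}$ is reduced and irreducible. Fix a splitting $c_1(\mathcal L)=c+c'$ into ample classes. The Hodge index theorem gives $c\cdot c'\ge2$. The members $C+C'$ with these classes form a family of dimension at most
$$2+(c^2/2-1)+(c'^2/2-1)=m-c\cdot c'\le m-2 .$$
There are countably many splittings, so the assertion follows.

General points $z_1,\dots,z_{m-1}$ of $A$ lie on exactly one member $C_\xi$ of $|\mathcal L_\xi|$. Its equation in the variable $z_m$ is $\det[\Theta_{b,j}(z_p+\xi)]=0$. The resulting rational map $A^{m-1}\dashrightarrow|\mathcal L_\xi|$ has fibres of dimension at most $m-1$, so it is dominant. Hence $C_\xi$ is reduced and irreducible for very general points.

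Let $X\subset A^m$ be the common zero set of these determinants, for all $\xi$. Its preimage in $(\mathbb C^2)^m=\mathfrak h^2\times\mathbb C^2$ is the product of $\mathbb C^2$ with the common zero set of the $D_\xi$ on $\mathfrak h^2$. It therefore suffices to show that $X$ contains no divisor.

Suppose that $X$ contains an irreducible divisor. This divisor maps onto $A^{m-1}$ under at least one of the projections forgetting a factor. Otherwise it would be a pullback under each of them, and so invariant under all translations. By symmetry we may assume that the forgotten factor is the last one. Then every fibre of $X$ over $A^{m-1}$ contains a curve.

Choose $\xi,\xi'$ with $\mathcal L_\xi\not\cong\mathcal L_{\xi'}$, which is possible because $\mathcal L$ is ample. Over a very general point, the curve in the fibre lies in both $C_\xi$ and $C_{\xi'}$. These are reduced and irreducible, so $C_\xi=C_{\xi'}$. This contradicts $\mathcal L_\xi\not\cong\mathcal L_{\xi'}$. ∎
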